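\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*.,ref=\roman*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{rems}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
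\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\one}{\underline 1}
\newcommand{\dx}{\,d^\times}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Microlocal maximal hypoellipticity from the rescaling viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohsen proved that a multi-graded pseudo-differential operator on a sub-Riemannian manifold is microlocally maximally hypoelliptic exactly where its principal symbol is injective. We give a shorter proof of this theorem, for any number of parameters and all complex orders. If the maximal estimate fails, then rescaling produces a tempered solution of a model equation on a nilpotent group. A second rescaling turns it into a smooth vector in the kernel of the symbol. The argument uses neither groupoids nor the structure theory of $C^*$-algebras of Type~I.
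\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An operator $P$ on a smooth manifold $M$ is microlocally hypoelliptic on a cone $\Gamma\subseteq T^*M\backslash0$ when the wave-front sets of $w$ and $Pw$ agree inside $\Gamma$ for every distribution $w$. Ellipticity implies this, and it also determines how many derivatives are gained. For operators built from vector fields satisfying H\"ormander's condition, the analogous optimal gain is called maximal hypoellipticity. Helffer and Nourrigat \cite{HN85} conjectured that it is detected by a cone of representations of a nilpotent group.

Mohsen \cite{M26a} proved the microlocal conjecture in a general form. To $\nu$ compatible filtrations of the vector fields on $M$ he attaches operators $\Psi^k(M)$ for $k\in\C^\nu$, and Sobolev spaces $H^s_\loc(M)$ and wave-front sets $\WF_s$ for $s\in\R^\nu$. To each covector $p=(\xi,x)$ he attaches a set $\Sigma_p$ of irreducible representations. Section~\ref{sec:def} recalls the definitions. Our purpose is to give a simpler proof of his main theorem.

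\begin{thmx}[Mohsen]\label{thm:A}
Let $M$ carry a weakly commutative $\nu$-graded sub-Riemannian structure. Let $k\in\C^\nu$, $m=\Re k$ and $P\in\Psi^k(M)$. For $p=(\xi,x)$ and $\pi\in\Sigma_p$ non-singular, the symbol $\sigma^k(P,\pi,x)$ is a well-defined operator on $C^\infty(\pi)$. Let
\[
\Gamma=\{p\in T^*M\backslash0:\ \sigma^k(P,\pi,x)\text{ is injective on }C^\infty(\pi)\text{ for all non-singular }\pi\in\Sigma_p\}.
\]
\begin{enumerate}
\item\label{A:open} The cone $\Gamma$ is open and contained in $\WF'(P)$.
\item\label{A:reg} For all $s\in\R^\nu$ and all distributions $w$,
\[\WF_s(Pw)\cap\Gamma=\WF_{s+m}(w)\cap\Gamma.\]
Any cone on which this holds for one $s$ and all $w$ is contained in $\Gamma$.
\item\label{A:par} Let $\Gamma'\subseteq\Gamma$ be a closed cone. There is a properly supported operator $P'$ such that $P'$ and $P'^*$ are continuous on smooth functions and on distributions, and for all $s$ and $w$,
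\[\WF_s(P'w)\cup\WF_s(P'^*w)\subseteq\WF_{s-m}(w),\qquad \WF(P'Pw-w)\cap\Gamma'=\emptyset.\]
\item\label{A:ineq} Let $P''\in\Psi^k(M)$ be compactly supported. There are a classical operator $\chi$ of order $0$ which is elliptic on $\Gamma$, a kernel $R\in C_c^\infty(M\times M)$ and $C>0$ such that
\[\norm{\chi P''w}_{L^2}\le C\big(\norm{Pw}_{L^2}+\norm{Rw}_{L^2}\big),\qquad w\in C^\infty(M).\]
If $\Gamma=T^*M\backslash0$, one can take $\chi=1$.
\item\label{A:fred} If $M$ is compact and $\Gamma=T^*M\backslash0$, then $P:H^{s+m}(M)\to H^s(M)$ has a left inverse modulo compact operators for every $s$.
\item\label{A:inv} If $p\in\Gamma$ and $\pi\in\Sigma_p$ is non-singular, then $\sigma^k(P,\pi,x)$ has a continuous left inverse on $C^\infty(\pi)$, on $C^{-\infty}(\pi)$, and as a map $H^{s+m}(\pi)\to H^s(\pi)$ for every $s$.
\end{enumerate}
\end{thmx}

\begin{rems}
\begin{enumerate}
\item This is the general form of the theorem, from Chapter~4 of \cite{M26a}. The bi-graded form in the introduction of \cite{M26a} is the case $\nu=2$ in which the first filtration measures the classical order.
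\item The proof of part \ref{A:ineq} applies directly to polynomials in H\"ormander vector fields whose coefficients are classical operators of order $0$. This is the microlocal Helffer--Nourrigat conjecture as formulated in \cite{M26a}.
\item Only definitions are imported from \cite{M26a}. Apart from textbook functional analysis and the classical calculus \cite{Hor}, we use the facts on nilpotent groups stated in Appendix~\ref{app}. None of them concerns hypoellipticity.
\end{enumerate}
\end{rems}

The case of invariant differential operators on graded groups is the Rockland conjecture, proved in \cite{HN79}. Convolution operators were studied in \cite{CGGP,Heb}, and uniform estimates for variable coefficients on a group in \cite{LMSZ}. Androulidakis, Mohsen and Yuncken \cite{AMY} proved the local Helffer--Nourrigat conjecture. The only proof of Theorem~\ref{thm:A} that we know is that of \cite{M26a}. It constructs a tangent groupoid in a category of singular spaces and computes the spectrum of the $C^*$-algebra of operators of order $0$ by a Morita equivalence. It then applies the abstract theorem on Type~I algebras from \cite{M26b}. We replace all of this by three steps.

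\begin{enumerate}
\item \textbf{A Liouville theorem.} The hypothesis concerns smooth vectors, whereas limits only produce tempered ones. To close this gap, take a tempered solution of the model equation in a representation of smallest possible step. If it were not smooth, rescaling it at high frequencies would give a solution on which the top layer of the group acts trivially. This contradicts minimality.
\item \textbf{Rescaled operators.} A linear differential equation along flows gives a Littlewood--Paley decomposition on $M$. At small scales, its operators behave on sequences concentrating at $p$ like representations supported in $\Sigma_p$.
\item \textbf{The maximal estimate.} We prove an inequality at a single scale by contradiction, since a sequence of counterexamples converges to a tempered solution. Integrating over the scales gives the estimate for each Sobolev index.
\end{enumerate}

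Several ingredients have earlier sources. Deducing estimates from a Liouville theorem by scaling is the method of Simon \cite{Sim}, and it is close to the method of limit operators \cite{RRS}. Induction on the step through the central character goes back to \cite{HN79}. The space $\cS_0$ is used in \cite{CGGP}, our families of operators are modelled on those of Street \cite{Str}, and our envelopes on those of Tao \cite{Tao}. Concentration at a covector comes from the theory of defect measures \cite{Ger}. Writing operators as integrals over scales follows Debord and Skandalis \cite{DS}.

Lemma~\ref{lem:lift} is a variant of the lifting arguments of \cite{RS,AMY,M26a}. The subalgebras $L$ in the proof of Theorem~\ref{thm:cone}, and the use of period bounding to study them, come from \cite{M22,M26a}. From \cite{M26a} we also borrow the auxiliary classical parameter and three devices in the final deductions: the closed graph argument for \ref{A:reg}, the operator $B^*B+\psi^*\psi$ for \ref{A:par}, and the series for \ref{A:ineq}. Everything we need from these sources is proved below.

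\paragraph{Organization of the article:}
Section~\ref{sec:def} contains the definitions. The three steps are stated in Sections~\ref{sec:group}, \ref{sec:resc} and \ref{sec:main}, and each of these is followed by a section of proofs.

\section{Multi-graded pseudo-differential calculus}\label{sec:def}

\paragraph{Conventions and notations:}
\begin{enumerate}
\item Products and inequalities in $\R^\nu$ are taken componentwise. The standard basis is $(e_i)$, $\one=\sum e_i$, $|s|=\sum|s_i|$ and $t^k=\prod t_i^{k_i}$. We put
\[T=\,]0,1]^\nu,\qquad d^\times t=\prod dt_i/t_i,\qquad \br t=\prod\max(t_i,t_i^{-1}).\]
Thus $\br{t\tau}\le\br t\br\tau$, and $\br t^{-1}$ has integral $2^\nu$ over $]0,\infty[^\nu$.
\item We fix a positive density on $M$ and identify half-densities with functions. Operators on $M$ are properly supported. Estimates on $M$ concern distributions supported in an arbitrary fixed compact set, on which the constants may depend. A cut-off is an element of $C_c^\infty(M)$.
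\item $\Psi^0_\cl$ is the algebra of classical operators of order $0$, and $\chi(p)$ is the principal symbol of $\chi$ at $p$. For any operator $P$, the set $\WF'(P)$ consists of the $(\xi,x)$ such that the covector equal to $\xi$ in the output variable and $-\xi$ in the input variable lies in the wave-front set of the kernel over $(x,x)$.
\end{enumerate}

\paragraph{The structure and its group:}
A weakly commutative $\nu$-graded sub-Riemannian structure is an increasing family $(\cF^l)_{l\in\Z_+^\nu}$ of finitely generated modules of real vector fields such that
\[\cF^0=0,\qquad[\cF^l,\cF^{l'}]\subseteq\cF^{l+l'},\qquad\cF^l=\textstyle\sum_i\cF^{l_ie_i},\]
and such that, for some $n_0$, each $\cF^{n_0e_i}$ contains all vector fields. Let $\mathrm{DO}^l$ be the $C^\infty(M)$-span of the products of fields from $\cF^{l^1},\dots,\cF^{l^n}$ with $l^1+\dots+l^n\le l$.

Choose generators of $\cF^{je_i}$ for $j\le n_0$ and give them weight $je_i$. Let $\g_i$ be the free Lie algebra on these generators, truncated above weight $n_0e_i$, and let $\g=\bigoplus\g_i$. Evaluating brackets gives a linear map $v\mapsto X_v$ from $\g$ to vector fields. Fix a homogeneous basis $(Z_a)$ with weights $w_a$, and put $X_a=X_{Z_a}$. We say that $a$ has \emph{type} $i$ if $Z_a\in\g_i$. The $X_a$ with $w_a\le l$ generate $\cF^l$. The rescaled fields $Y_a=t^{w_a}X_a$ satisfy
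\begin{equation}\label{eq:bracket}
[Y_a,Y_b]=\sum_{w_c\le w_a+w_b}\gamma_{ab}^c(x)\,t^{w_a+w_b-w_c}\,Y_c,
\end{equation}
with smooth coefficients which at $t=0$ are the structure constants of $\g$.

The group $G=\prod G_i$ is $\g$ with the usual Baker--Campbell--Hausdorff product. The dilations are $\alpha_tZ_a=t^{w_a}Z_a$. They act on $L^1(G)$ by push-forward of measures.

\paragraph{Operators:}
Let $\Phi_{x,t}(v)$ be the image of $x$ under the time one flow of $Y_v=X_{\alpha_tv}$, and let
\[\Op_t(f)u(x)=\int_\g f(v,x,t)\,u(\Phi_{x,t}(v))\,dv,\qquad f_x=f(\cdot,x,0).\]
Suppose that $f$ is smooth and compactly supported in the region where either $t=0$ or $\Phi_{x,t}$ is a well-defined submersion at $v$. For $\Re\mu<0$, put
\[Q_{f,\mu}=\int_T\Op_t(f)\,t^{-\mu}\dx t.\]
The part of $f$ away from $t=0$ contributes a smooth kernel. The space $\Psi^k_c(M)$ is spanned by $C_c^\infty(M\times M)$ and the operators $DQ_{f,k-l}$ with $D\in\mathrm{DO}^l$ and $\Re k<l$. An operator lies in $\Psi^k(M)$ if its product with any cut-off lies in $\Psi^k_c(M)$.

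This is the definition of \cite{M26a} written out in the graded basis $\g$, the choice of basis being free there. We have substituted $(-v,\Phi_{x,t}(v))$ for $(v,x)$, so that $x$ is the output variable and the group law has its usual sign.

\paragraph{Helffer--Nourrigat cone:}
Let $\HN_x\subseteq\g^*$ be the set of limits of linear forms
\[v\mapsto\br{\xi_n,X_{\alpha_{t_n}v}(x_n)},\qquad x_n\to x,\quad \xi_n\in T^*_{x_n}M,\quad t_n\to0\text{ in }T.\]
For $p=(\xi,x)$, the set $\HN_p$ is defined by also requiring that the direction of $\xi_n$ tends to that of $\xi$. For $z=x$ or $z=p$, let $\Sigma_z=\{\pi_\eta:\eta\in\HN_z\}\subseteq\widehat G$. In \cite{M26a} these forms and representations are regarded as living on a quotient of $G$, the osculating group at $x$. An irreducible representation is \emph{non-singular} if it is non-trivial on every $G_i$.

\paragraph{Principal symbol and Sobolev spaces:}
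The symbol $\sigma^k(DQ_{f,k-l},\pi,x)$ is
\begin{equation}\label{eq:symbol}
d\pi(D_x)\int_{]0,\infty[^\nu}\pi(\alpha_tf_x)\,t^{l-k}\dx t.
\end{equation}
Here $D_x$ is obtained by writing $D$ as a polynomial in the $X_a$, keeping the terms of weight $l$, evaluating their coefficients at $x$, and replacing $X_a$ by $Z_a$. The symbol is extended by linearity and cut-offs, and it vanishes on smooth kernels. Its independence of the presentation is part of Theorem~\ref{thm:A}.

The space $H^s_\loc(M)$ consists of the distributions $w$ with $Pw\in L^2$ for all $P\in\Psi^s_c(M)$. The space $H^s(\pi)$ consists of the $u\in C^{-\infty}(\pi)$ with $\sigma^s(P,\pi,x)u\in L^2(\pi)$ for all such $P$. Both carry the topology defined by these maps. Finally, $p\notin\WF_s(w)$ means that $p\notin\WF(w-w')$ for some $w'\in H^s_\loc(M)$.

\section{A Liouville theorem on graded groups}\label{sec:group}

In this section and the next, scales range over $]0,\infty[^\nu$. A \emph{word} $W$ is a product of basis vectors $Z_a$, and $l_W$ is its weight. Words act on the Schwartz space $\cS=\cS(G)$ by convolution, and $\alpha_t(W*g)=t^{l_W}W*\alpha_tg$.

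Let $\cS_0\subseteq\cS$ consist of the functions whose moments in the variable $v_i\in\g_i$ all vanish, for each $i$ separately. It is a closed $*$-ideal, because translates of polynomials are polynomials. Choose real even $\vartheta_i\in\cS(\g_i)$ whose Fourier transforms equal $1$ near $0$. Put $\vartheta=\bigotimes\vartheta_i$ and $\varphi=(-1)^\nu\partial_{t_1}\cdots\partial_{t_\nu}\alpha_t\vartheta|_{t=\one}$. Then $\varphi=\varphi^*\in\cS_0$, and
\begin{equation}\label{eq:telescope}
\int_{[\epsilon,R]^\nu}\alpha_t\varphi\dx t=\bigotimes_i(\alpha_\epsilon\vartheta_i-\alpha_R\vartheta_i).
\end{equation}

A \emph{model operator} of degree $k$ is a linear combination of products, of total degree $k$, of the vectors $Z_a$, which have degree $w_a$, and of the formal integrals
\[K_{f,\mu}=\int\alpha_tf\;t^{-\mu}\dx t,\qquad f\in C_c^\infty(G),\quad\Re\mu<0,\]
which have degree $\mu$. Adjoints of model operators are model operators.

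\begin{prop}\label{prop:group}
Let $g,h\in\cS_0$, let $N\ge1$, and let $\pi$ be non-singular.
\begin{enumerate}
\item\label{G:fact} One can write $g*\alpha_th=\sum_jc_j(t)\,g_j*\alpha_th_j$, a finite sum with $g_j,h_j\in\cS_0$ and $|c_j(t)|\le\br t^{-N}$. The $h_j$ depend only on $h$ and $N$.
\item\label{G:res} One has $g=\int g*\alpha_t\varphi\dx t$ in $\cS_0$.
\item\label{G:smooth} For $\zeta\in C^\infty(\pi)$ one has $\pi(\alpha_tg)\zeta=O(\br t^{-N})$ in $C^\infty(\pi)$, uniformly on bounded sets of $\zeta$. Moreover $\zeta=\int\pi(\alpha_t\varphi)\zeta\dx t$.
\item\label{G:model} A model operator $K$ of degree $k$ defines a continuous map $g\mapsto g*K$ on $\cS_0$ and a continuous operator $\pi(K)$ on $C^{\pm\infty}(\pi)$. They satisfy $\alpha_t(g*K)=t^k(\alpha_tg)*K$ and $\pi(g)\pi(K)=\pi(g*K)$.
\item\label{G:ell} Let $s\in\R^\nu$, $N>|s|$, and $f\in C_c^\infty(G)$ with $\int f=1$. Put $f_W=f^**f*W$ and
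\[\Lambda_s=\sum_WW^*K_{f_W,s-l_W},\]
where $W$ runs over the words with $N$ letters of each type. Then $\pi(\Lambda_s)$ is injective on $C^\infty(\pi)$.
\end{enumerate}
\end{prop}

Fix a closed dilation-invariant set $\Sigma\subseteq\widehat G$, and let $\norm f_\Sigma=\sup_{\pi\in\Sigma}\norm{\pi(f)}$. The next definition is our notion of a tempered vector in a representation supported in $\Sigma$.

\begin{dfn}
A \emph{$\Sigma$-seminorm} is a continuous Hilbertian seminorm $q$ on $\cS_0$ such that
\[q(f*g)\le\norm f_\Sigma\,q(g),\qquad f\in\cS,\ g\in\cS_0.\]
It \emph{solves} $K$ if $q(g*K)=0$ for all $g\in\cS_0$.
\end{dfn}

Both properties pass from $q$ to $q\circ\alpha_t$. Let $(h_j)$ be the list given by Proposition~\ref{prop:group}.\ref{G:fact} for $h=\varphi$ and $N$. Put
\[a_N(q;t)=\Big(\sum_jq(\alpha_th_j)^2\Big)^{1/2},\qquad\bar a_N(q;t)=\int\br{t/\tau}^{-N}a_N(q;\tau)\dx\tau.\]
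Parts \ref{G:fact} and \ref{G:res} of the proposition give
\begin{equation}\label{eq:domG}
q(\alpha_tg)\le C_{g,N}\,\bar a_N(q;t),
\end{equation}
with a constant independent of $q$ and $t$. By the Banach--Steinhaus theorem, a pointwise bounded sequence of continuous seminorms on the separable Fr\'echet space $\cS_0$ is equicontinuous. It therefore has a subsequence converging pointwise to a continuous seminorm. In particular,
\begin{equation}\label{eq:compact}
\text{if }\bar a_N(q_n;\one)\text{ is bounded, then a subsequence of }(q_n)\text{ converges to a $\Sigma$-seminorm.}
\end{equation}

If $\pi\in\Sigma$ and $u\in C^{-\infty}(\pi)$, then $q_u(g)=\norm{\pi(g)u}$ is a $\Sigma$-seminorm. For non-singular $\pi$, let $\cH^s(\pi)$ be the space defined by the norm
\[\norm u_s^2=\int t^{-2s}a_N(q_u;t)^2\dx t,\qquad N\ge|s|+1.\]
By \eqref{eq:domG} and Young's inequality, this norm controls $\int t^{-2s}q_u(\alpha_tg)^2\dx t$ for every $g\in\cS_0$. So different values of $N$ give equivalent norms.

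\begin{theorem}\label{thm:Liouville}
Let $K$ be a model operator of degree $k$, and let $m=\Re k$. Suppose that $\pi(K)$ is injective on $C^\infty(\pi)$ for every non-singular $\pi\in\Sigma$.
\begin{enumerate}
\item\label{L:null} The only $\Sigma$-seminorm which solves $K$ is $0$.
\item\label{L:inv} For each non-singular $\pi\in\Sigma$, the operator $\pi(K)$ has a left inverse which is continuous on $C^{\infty}(\pi)$, on $C^{-\infty}(\pi)$, and from $\cH^s(\pi)$ to $\cH^{s+m}(\pi)$ for all $s$.
\end{enumerate}
\end{theorem}

\section{Proofs of the results in Section \ref{sec:group}}

\begin{proof}[Proof of Proposition \ref{prop:group}]
Fix $i$. The Fourier transform of $g\in\cS_0$ is flat on $\{\eta_i=0\}$. Dividing it by $|\eta_i|^2$, we obtain $g=\sum\partial_ag_a$ with $a$ of type $i$ and $g_a\in\cS_0$. Each $\partial_a$ is a sum of terms consisting of multiplication by a polynomial followed by a left-invariant field of $G_i$, and the same holds with right-invariant fields. Since $\cS_0$ is stable under multiplication by polynomials, it is spanned by $\g_i*\cS_0$ and also by $\cS_0*\g_i$.

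\ref{G:fact}. Let $S=\{i:t_i\le1\}$. Write $h=\sum W*h_W$ and $g=\sum g_{W'}*W'$, where $W$ consists of $N$ letters of each type in $S$, and $W'$ of $N$ letters of each type outside $S$. These words commute, so
\[g*\alpha_th=\sum t^{l_W-l_{W'}}\,(g_{W'}*W)*\alpha_t(W'*h_W).\]
There are finitely many sets $S$, which proves \ref{G:fact}. If $h$ is only in $\cS$, we omit $W$ and obtain coefficients bounded by $\prod\min(1,t_i^{-N})$.

\ref{G:res}. A Schwartz seminorm of $g_j*\alpha_th_j$ is $O(\prod\max(1,t_i)^C)$, where $C$ depends only on the seminorm. Hence the integral converges. By \eqref{eq:telescope} its value is $g$, because convolution with $\alpha_\epsilon\vartheta_i$ tends to the identity, while the terms containing some $\alpha_R\vartheta_i$ tend to $0$ by the last sentence of \ref{G:fact}.

\ref{G:smooth}. Choose a basis vector $Z\in\g_i$ of largest weight $re_i$ such that $d\pi(Z)\ne0$. It is central in the representation, so $d\pi(Z)$ is a non-zero scalar $c$. For any $f\in\cS$,
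\begin{equation}\label{eq:central}
\pi(\alpha_tf)=(ct_i^r)^{-N}\pi(\alpha_t(Z^N*f)).
\end{equation}
This gives decay in the variables $t_i\ge1$. For the others, write $g=\sum g_W*W$ and let $W$ act on $\zeta$. Derivatives are handled by $d\pi(W)\pi(\alpha_tg)=t^{-l_W}\pi(\alpha_t(W*g))$. The formula for $\zeta$ follows from \eqref{eq:telescope} and \eqref{eq:central}.

\ref{G:model}. It suffices to treat $K_{f,\mu}$. By the proof of \ref{G:res}, $g*\alpha_tf$ is bounded in $\cS_0$ and decreases rapidly in the large $t_i$. The same is true of $\pi(\alpha_tf)\zeta$ in $C^\infty(\pi)$. Indeed, moving $d\pi(W)$ across $\pi(\alpha_tf)$ produces terms $t^l\pi(\alpha_tf')d\pi(W')$ with $l\ge0$, and \eqref{eq:central} applies to them. Since $\Re\mu<0$, both integrals converge. The two identities are immediate, and $\pi(K)$ extends to $C^{-\infty}(\pi)$ by transposing $\pi(K^*)$.

\ref{G:ell}. One has $\br{\zeta,\pi(\Lambda_s)\zeta}=\sum_W\int t^{2l_W-s}\norm{\pi(\alpha_tf)d\pi(W)\zeta}^2\dx t$. If this vanishes, then letting $t\to0$ shows that $d\pi(W)\zeta=0$ for every $W$. One of these words acts by a non-zero scalar, so $\zeta=0$.
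\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}.\ref{L:null}]
Let $q\ne0$ be a $\Sigma$-seminorm, let $H$ be the Hausdorff completion of $(\cS_0,q)$, and let $[g]$ be the class of $g$. Letting $f$ tend to a Dirac mass in the definition shows that left translations are contractions, hence isometries. They define a unitary representation $\rho$ on $H$, with $\rho(f)[g]=[f*g]$ and $\norm{\rho(f)}\le\norm f_\Sigma$. Let $r_i(q)e_i$ be the largest weight in $\g_i$ on which $d\rho$ is not zero. It exists because $\g_i*\cS_0$ spans $\cS_0$.

Suppose that $K$ has non-zero solutions, and choose one which minimizes $\sum_ir_i(q)$. Write $r_i=r_i(q)$.

\emph{Step 1: we localize the central character.} The elements of weight $r_ie_i$ act centrally and non-trivially in $\rho$. So they have a non-zero joint spectral projection $\Pi$ corresponding to a compact set which avoids $0$. Since $\Pi$ commutes with $\rho$, the seminorm $g\mapsto\norm{\Pi[g]}$ is again a non-zero solution. It has the same numbers $r_1,\dots,r_\nu$ by minimality. Doing this for each $i$ in turn, we may assume that
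\begin{equation}\label{eq:pinch}
C^{-1}q(g)\le\sum_{w_a=r_ie_i}q(Z_a*g)\le Cq(g)\qquad\text{for all $g$ and $i$.}
\end{equation}

\emph{Step 2: $q(\alpha_tg)$ decreases rapidly in $\br t$.} By continuity of $q$, there is $N_0$ such that $q(\alpha_tg)=O(\br t^{N_0})$ for each $g$. Let $N>N_0$ and $a=a_{N+1}(q;\cdot)$. Call $\tau$ a \emph{peak} if $a(\tau)>0$ and $a(t)\le\br{t/\tau}^Na(\tau)$ for all $t$.

We claim that the peaks lie in a compact subset of $]0,\infty[^\nu$. Let $(\tau_n)$ be a sequence of peaks, and put $q_n=q\circ\alpha_{\tau_n}/a(\tau_n)$. Then $a_{N+1}(q_n;\one)=1$ and $\bar a_{N+1}(q_n;\one)\le2^\nu$. By \eqref{eq:compact}, a subsequence converges to a non-zero solution $q_\infty$, and $r_i(q_\infty)\le r_i$. By \eqref{eq:pinch},
\[C^{-1}\tau_{n,i}^{r_i}\,q_n(g)\le\sum_{w_a=r_ie_i}q_n(Z_a*g)\le C\tau_{n,i}^{r_i}\,q_n(g).\]
If $\tau_{n,i}\to\infty$, the first inequality gives $q_\infty=0$. If $\tau_{n,i}\to0$, the second gives $r_i(q_\infty)<r_i$. Both are impossible, which proves the claim.

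Now fix $t_0$. The function $t\mapsto a(t)\br{t/t_0}^{-N}$ is continuous, is not identically zero, and tends to $0$ as $\br t\to\infty$. A point $\tau$ where it is maximal is a peak, by submultiplicativity of $\br\cdot$. Hence
\[a(t_0)\le a(\tau)\br{\tau/t_0}^{-N}\le C_N\br{t_0}^{-N}.\]
By \eqref{eq:domG}, $q(\alpha_tg)=O(\br t^{-N})$ for all $g$ and $N$.

\emph{Step 3: we obtain a smooth vector.} By Step 2, the integral $\zeta=\int[\alpha_t\varphi]\dx t$ converges in $H$, and it still converges after applying any $d\rho(W)$. So $\zeta$ is a smooth vector. By Proposition~\ref{prop:group}.\ref{G:res}, $\rho(g)\zeta=[g]$ for all $g\in\cS_0$.

Decompose $\rho=\int^\oplus\pi_y$ into irreducible representations. For almost every $y$ we have $\pi_y\in\Sigma$, the vector $\zeta_y$ is smooth, and $\pi_y(g*K)\zeta_y=0$ for all $g\in\cS_0$. Here we use the separability of $\cS_0$. Since $q\neq0$, there is such a $y$ with $\pi_y(\cS_0)\zeta_y\ne0$. Singular representations annihilate $\cS_0$, so $\pi_y$ is non-singular. By Proposition~\ref{prop:group}.\ref{G:smooth} and \ref{G:model}, $\pi_y(K)\zeta_y=0$. This contradicts the hypothesis.
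\end{proof}

The following lemma will be used again on $M$.

\begin{lem}\label{lem:absorb}
Let $a,b\ge0$ be measurable functions on $]0,\infty[^\nu$ or on $T$. Suppose that $a(t)=O(\br t^{N-1})$ and
\[a(t)\le b(t)+2^{-\nu-1}\int\br{t/\tau}^{-N}a(\tau)\dx\tau.\]
Then $\norm{t^{-s}a}_{L^2(d^\times t)}\le2\norm{t^{-s}b}_{L^2(d^\times t)}$ whenever $|s|\le N-1$.
\end{lem}
\begin{proof}
Write the hypothesis as $a\le b+Ia$. The operator $I$ is positive. It has norm at most $1/2$ both for the norm $\sup\br t^{1-N}|a(t)|$ and for the weighted $L^2$ norm. The first bound gives $a\le\sum_nI^nb$ by iteration, and the second gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}.\ref{L:inv}]
We first identify the spaces. By Proposition~\ref{prop:group}.\ref{G:fact}, $\norm{\pi(\alpha_tg)\pi(\alpha_\tau g)^*}\le C\br{t/\tau}^{-1}$. Schur's test then gives $\norm u_0\le C\norm u$. Conversely, let $u\in C^{-\infty}(\pi)$ and $\zeta\in C^\infty(\pi)$. Applying the same factorization in
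\[\br{\zeta,u}=\iint\br{\zeta,\pi(\alpha_t\varphi*\alpha_\tau\varphi)u}\dx t\dx\tau\]
gives $|\br{\zeta,u}|\le C\norm\zeta_0\norm u_0$. Hence $\cH^0(\pi)=L^2(\pi)$. By Proposition~\ref{prop:group}.\ref{G:model}, a model operator of degree $k'$ is bounded from $\cH^{s+\Re k'}(\pi)$ to $\cH^s(\pi)$. Applying this to words, and using Proposition~\ref{prop:group}.\ref{G:smooth}, we get $\bigcap_s\cH^s(\pi)=C^\infty(\pi)$.

Let $(g_i)$ be a dense sequence in $\cS_0$. For each $N$ there is $j$ such that every $\Sigma$-seminorm satisfies
\[a_N(q;\one)\le j\sum_{i\le j}q(g_i*K)+2^{-\nu-1}\bar a_N(q;\one).\]
Otherwise, counterexamples normalized by $a_N(q;\one)=1$ would have a non-zero limit solving $K$, by \eqref{eq:compact}. Apply this inequality to $q_u\circ\alpha_t$ and use Lemma~\ref{lem:absorb}, with $N$ exceeding the growth exponent of $q_u$ by at least $1$. We find that $\pi(K)u\in\cH^s(\pi)$ implies $u\in\cH^{s+m}(\pi)$. By \eqref{eq:domG}, the growth exponent of such a $u$ is at most $|s+m|$. So a single $N$ serves for all of them, and
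\begin{equation}\label{eq:estpi}
\norm u_{s+m}\le C_s\norm{\pi(K)u}_s,\qquad u\in C^{-\infty}(\pi).
\end{equation}

The model operator $A=(\Lambda_{-m}K)^*\Lambda_{-m}K$ has degree $0$ and satisfies the hypothesis of the theorem. By \eqref{eq:estpi} for $A$, the self-adjoint operator $\pi(A)$ is invertible on $L^2(\pi)$, and its inverse preserves $C^\infty(\pi)$. By the open mapping theorem and transposition, $\pi(A)$ is an automorphism of $C^{\pm\infty}(\pi)$. By \eqref{eq:estpi} again, it is an automorphism of each $\cH^s(\pi)$. The required left inverse is $\pi(A)^{-1}\pi(K^*\Lambda_{-m}^*\Lambda_{-m})$.
\end{proof}

\section{Rescaled operators and their limits}\label{sec:resc}

\paragraph{Families of operators:}
The \emph{letters} of type $i$ are the scalar $t_i$ and the fields $Y_a$ of type $i$. Let $\cR$ be the algebra generated by $C^\infty(M)$ and all letters. Let $\cJ_i$ be the ideal generated by the letters of type $i$, and let $\cJ=\cJ_1\cdots\cJ_\nu$. A product of spaces always means the linear span of the products.

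Let $\cP$ be the space of measurable, uniformly properly supported families $E=(E_t)_{t\in T}$ such that $rEr'$ is locally bounded on $L^2$, uniformly in $t$, for all $r,r'\in\cR$. For any vector field $X$ and any $i$, we have $t_i^{n_0}X\in\cR$. Consequently,
\begin{equation}\label{eq:smoothing}
\text{a family in $\cP$ is uniformly smoothing on }\{|t|\ge\delta\}\text{, for each }\delta>0.
\end{equation}

Fix a closed neighbourhood $\cU$ of $\{0\}\times M$ in $\g\times M$ on which the two maps $(v,x)\mapsto x$ and $(v,x)\mapsto\Phi_{x,\one}(v)$ are proper. We take it small enough for Lemma~\ref{lem:lift}. Put $\cD=\{(v,x,t):t\ge0,\ (\alpha_tv,x)\in\cU\}$. An \emph{amplitude} is a smooth function on $\g\times M\times[0,1]^\nu$ which is supported in $\cD$ and whose derivatives all decrease rapidly in $v$, locally uniformly in $x$. A smooth function $c$ defined near $\cD$ is \emph{homogeneous} of degree $d\in\Z^\nu$ if
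\[c(\alpha_\lambda^{-1}v,x,\lambda t)=\lambda^dc(v,x,t),\qquad\lambda>0.\]
Fix a smooth function $0\le\theta\le1$ supported in $\cU$ and equal to $1$ near $\{0\}\times M$. For $g\in L^1(G)$, we write $\Op_t(g)$ for $\Op_t(g(v)\theta(\alpha_tv,x))$. Thus $\Op_{\tau t}(g)=\Op_t(\alpha_\tau g)$. We use three spaces of families.
\begin{itemize}
\item $\cO$ consists of the $\Op(f)$, where $f$ is an amplitude.
\item $\cW_0$ is spanned by the $\Op(cg)$, where $g\in\cS_0$ and $c$ is homogeneous and supported in $\cD$.
\item $\cW$ is spanned by $\cW_0$ and the families $h(t)R$, where $h\in C_c^\infty(T)$ and $R$ is smoothing.
\end{itemize}
A presentation of $F\in\cW$ gives a \emph{frozen function} $F_x\in\cS_0$. The term $\Op(cg)$ contributes $c(\cdot,x,0)g$, and $h(t)R$ contributes $0$. Note that $c(\cdot,x,0)$ is a polynomial, by homogeneity.

\begin{prop}\label{prop:LP}
\begin{enumerate}
\item\label{LP:mod} The spaces $\cW_0\subseteq\cO$ and $\cW$ are $\cR$-sub-bimodules of $\cP$. One has $\cJ_i\cO=\cO\cJ_i$ and $\cW=\cJ_i\cW=\cW\cJ_i$. The last identities also hold for $\cW_0$.
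\item\label{LP:res} There is $\Delta\in\cW$, equal to $\Op(\varphi)$ near $t=0$, such that $u=\int_T\Delta_tu\dx t$ for every distribution $u$.
\item\label{LP:dom} For each $N\geq1$ there is a finite set $\mathsf F_N\subseteq\cW$, containing $\Delta$, with the following property. Put
\[a_N(u;t)=\Big(\sum_{F\in\mathsf F_N}\norm{F_tu}^2\Big)^{1/2},\qquad\bar a_N(u;t)=\int_T\br{t/\tau}^{-N}a_N(u;\tau)\dx\tau.\]
Then every $E\in\cP\cJ^N$, and in particular every $E\in\cW$, satisfies
\begin{equation}\label{eq:dom}
\norm{E_tu}\le C\,\bar a_N(u;t).
\end{equation}
\end{enumerate}
\end{prop}

The envelope $\bar a_N$ varies slowly:
\begin{equation}\label{eq:slow}
\bar a_N(u;\tau)\le\br{t/\tau}^N\bar a_N(u;t).
\end{equation}
For compactly supported $u$, put $\norm u_s^2=\int_Tt^{-2s}a_N(u;t)^2\dx t$, where $N\ge|s|+1$. By \eqref{eq:dom} and Young's inequality, we get an equivalent norm if we change $N$ or replace $a_N$ by $\bar a_N$. This defines spaces $\cH^s$ of compactly supported distributions, and local spaces $\cH^s_\loc$. We say that an operator $P$ has \emph{order} $m\in\R^\nu$ if
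\begin{equation}\label{eq:order}
\norm{E_tPu}\le C\,t^{-m}\,\bar a_N(u;t)\qquad\text{for all }E\in\cW\text{ and all }N.
\end{equation}
Such an operator is bounded from $\cH^{s+m}$ to $\cH^s$.

\begin{prop}\label{prop:Sob}
One has $\cH^0_\loc=L^2_\loc$ and $\bigcap_s\cH^s_\loc=C^\infty(M)$. Every compactly supported distribution lies in some $\cH^s$. The elements of $\cH^s$ supported in a fixed compact set form a Hilbert space, which embeds continuously in a classical Sobolev space.
\end{prop}

\paragraph{An algebra containing the calculus:}
We shall not need to know that the calculus is closed under composition. We work instead with products of the following generators. The last row associates a model operator to each generator at $p=(\xi,x)$.
\[
\begin{array}{l|ccccc}
\text{generator}&\chi\in\Psi^0_\cl&X_a&Q_{f,\mu}&1&\text{smoothing}\\\hline
\text{degree}&0&w_a&\mu&e_i&\text{any}\\
\text{model at }p&\chi(p)&Z_a&K_{f_x,\mu}&0&0
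\end{array}
\]
Let $\cA^k$ consist of the operators whose product with any cut-off is a finite sum of products of generators of total degree $k$. Then
\[\Psi^k(M)\subseteq\cA^k,\qquad\cA^k\cA^{k'}\subseteq\cA^{k+k'},\qquad(\cA^k)^*=\cA^{\bar k}.\]
A presentation of $P\in\cA^k$ near $x$ gives a model operator $K$ of degree $k$ at $p$, compatibly with products and adjoints. For $P\in\Psi^k(M)$, the operator $\pi(K)$ is the symbol \eqref{eq:symbol}.

\begin{prop}\label{prop:order}
Let $P\in\cA^k$, $m=\Re k$ and $\epsilon_0=1/(\nu n_0)$.
\begin{enumerate}
\item\label{O:ord} The operator $P$ has order $m$. For $\chi\in\Psi^0_\cl$, the commutator $[P,\chi]$ has order $m-\epsilon_0\one$.
\item\label{O:WF} One has $\WF(Pw)\subseteq\WF(w)$. If $P\in\Psi^k(M)$, then also $\WF(Pw)\subseteq\WF'(P)$.
\end{enumerate}
\end{prop}

\paragraph{Limit representations:}
Let $(w_n)$ be bounded in $L^2$, with supports in a fixed compact set. It \emph{concentrates at} $x$ if $\norm{(\chi-\chi(x))w_n}\to0$ for all $\chi\in C^\infty(M)$. It \emph{concentrates at} $p$ if $\norm{(\chi-\chi(p))w_n}\to0$ for all $\chi\in\Psi^0_\cl$. In the second case $w_n\to0$ weakly.

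Let $z$ be $x$ or $p$, let $(w_n)$ concentrate at $z$, and let $t_n\to0$. Along a subsequence, $\br{w_n,\Op_{t_n}(f)w_n}$ converges for every $f\in L^1(G)$. By Lemma~\ref{lem:hom} below, the limit is a positive functional. The GNS construction therefore gives a unitary representation $\rho$ of $G$ with a cyclic vector $w$ such that
\[\norm{\Op_{t_n}(f)w_n}\to\norm{\rho(f)w}.\]
We call $\rho$ a \emph{limit representation} at $z$. By the same lemma, $\Op_{t_n}(g)w_n$ again concentrates at $z$. Hence
\[|f|_z:=\sup_\rho\norm{\rho(f)}=\sup\ \limsup_n\norm{\Op_{t_n}(f)w_n},\]
where the last supremum is over all $t_n\to0$ and all sequences concentrating at $z$ with $\norm{w_n}\le1$.

\begin{theorem}\label{thm:cone}
The set $\Sigma_z$ is closed and dilation-invariant, and $|f|_z=\norm f_{\Sigma_z}$ for all $f\in L^1(G)$.
\end{theorem}

\begin{dfn}
A \emph{blow-up} at $p$ consists of distributions $u_n$ supported in a fixed compact set and scales $t_n\to0$ with two properties: $\bar a_N(u_n;t_n)$ is bounded for some $N$, and $\Op_{t_n}(g)u_n$ concentrates at $p$ for every $g\in\cS_0$.
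\end{dfn}

\begin{prop}\label{prop:symbol}
Let $(u_n,t_n)$ be a blow-up at $p$, and let $K$ be a model of $P\in\cA^k$ at $p$. Let $F\in\cW$, $f\in\cS$ and $g\in\cS_0$.
\begin{enumerate}
\item\label{S:freeze} In $L^2$, both $(F_{t_n}-\Op_{t_n}(F_x))u_n$ and $(\Op_{t_n}(f)\Op_{t_n}(g)-\Op_{t_n}(f*g))u_n$ tend to $0$.
\item\label{S:P} The sequence $(t_n^kPu_n,t_n)$ is a blow-up at $p$, and $\Op_{t_n}(g)\,t_n^kPu_n-\Op_{t_n}(g*K)u_n\to0$ in $L^2$.
\item\label{S:well} For non-singular $\pi\in\Sigma_p$, the operator $\pi(K)$ does not depend on the presentation of $P$.
\end{enumerate}
\end{prop}

\section{Proofs of the results in Section \ref{sec:resc}}

\subsection{Key lemmas}

Let $U_v=e^{Y_v}$, so that $U_vu(x)=u(\Phi_{x,t}(v))$. We write $\partial_a=\partial/\partial v_a$.

\begin{lem}\label{lem:lift}
If $\cU$ is small enough, then there are invertible matrices $A(v,x,t)$ and $B(v,x,t)$, defined near $\cD$, such that
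\begin{equation}\label{eq:lift}
U_vY_a=\sum_bA_{ab}Y_bU_v,\qquad\partial_aU_v=\sum_bB_{ab}Y_bU_v.
\end{equation}
The $(a,b)$ entries of $A^{\pm1}$ and $B^{\pm1}$ are homogeneous of degree $w_a-w_b$. At $t=0$, $A$ and $B$ represent $e^{\ad v}$ and $(e^{\ad v}-1)/\ad v$, as they do when $U_v$ is a representation of $G$.

A homogeneous function whose degree satisfies $d_i>0$ is $t_i$ times a homogeneous function. On $\cD\cap\{t\le\one\}$, homogeneous functions and their derivatives grow polynomially in $v$, locally uniformly in $x$.
\end{lem}
\begin{proof}
By \eqref{eq:bracket}, $[Y_v,Y_a]=\sum_bc_{ab}Y_b$, where $c_{ab}$ is homogeneous of degree $w_a-w_b$. The vector fields $Y_a(s)=U_{sv}Y_aU_{-sv}$ satisfy
\[\frac d{ds}Y_a(s)=\sum_bc_{ab}\big(v,\Phi_{x,t}(sv),t\big)\,Y_b(s)\qquad\text{in }T_xM.\]
If $A(s)$ is the fundamental matrix of this linear system, then $Y_a(s)=\sum_bA_{ab}(s)Y_b$. Duhamel's formula gives $\partial_aU_v=\int_0^1Y_a(s)\,ds\,U_v$. So we take $A=A(1)$ and $B=\int_0^1A(s)\,ds$. Homogeneity and the values at $t=0$ follow from uniqueness of solutions. In particular $\det B(v,x,t)=\det B(\alpha_tv,x,\one)$, which is close to $1$ when $\cU$ is small.

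Let $c$ be homogeneous with $d_i>0$. At a point with $t_i=0$, let $\lambda_i\to\infty$ in the definition of homogeneity. The left side has a finite limit, so $c$ vanishes at that point. Thus $c/t_i$ is smooth. For the growth, take $\lambda_i=\max(1,\norm{v_i})$, using a homogeneous norm on $\g_i$. Then $(\alpha_\lambda^{-1}v,x,\lambda t)$ stays in a compact subset of $\cD$, where $c$ is bounded. Derivatives of $c$ are again homogeneous.
\end{proof}

\begin{lem}\label{lem:orth}
The ideals $\cJ_i$ commute. Let $\mathcal N\subseteq\cP$ be a right $\cR$-module and $\mathcal M\subseteq\cP$ a left $\cR$-module. If $E\in\mathcal N\cJ^N$ and $F\in\cJ^{N'}\mathcal M$, then there is a finite decomposition
\[E_tF_\tau=\sum_jc_j(t,\tau)E^j_tF^j_\tau,\qquad|c_j(t,\tau)|\le\prod_i\min\big((t_i/\tau_i)^N,(\tau_i/t_i)^{N'}\big),\]
with $E^j\in\mathcal N$ and $F^j\in\mathcal M$. The $F^j$ do not depend on $E$.
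\end{lem}
\begin{proof}
Let $a$ and $b$ have types $i\ne j$. Each term of \eqref{eq:bracket} then contains either $t_j$ and a field of type $i$, or $t_i$ and a field of type $j$. It follows that $\cJ_i$ is generated by the letters of type $i$ both as a left ideal and as a right ideal, and that $\cJ_i\cJ_j=\cJ_j\cJ_i$. For a set $S$ of types, let $\cR_S$ be the algebra generated by functions and the letters with types in $S$. Commutators lower the number of vector fields in a product, so $\cR=\cR_S\cR_{S^c}$ by induction.

Let $S=\{i:\tau_i\le t_i\}$ and $\sigma=\max(t,\tau)$. Write $E=\sum E'W'$ and $F=\sum WF'$ with $E'\in\mathcal N$ and $F'\in\mathcal M$. Here $W'$ is a product of $N$ letters of each type outside $S$, and $W$ is a product of $N'$ letters of each type in $S$. If $l'$ and $l$ are their degrees in the scale, then
\[W'_tW_\tau=(t/\tau)^{l'}(\tau/t)^l\,(W'W)_\sigma.\]
Write $W'W=\sum rr'$ with $r\in\cR_S$ and $r'\in\cR_{S^c}$. Then $r_\sigma=r_t$ and $r'_\sigma=r'_\tau$. The families $E'r$ and $r'F'$ give the decomposition. As $W'$ and $S$ range over finite sets, the list of the $r'F'$ can be chosen independently of $E$.
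\end{proof}

\subsection{Littlewood--Paley decomposition and Sobolev spaces}

\begin{proof}[Proof of Proposition \ref{prop:LP}]
\ref{LP:mod}. By \eqref{eq:lift}, the three lists $(Y_aU_v)$, $(U_vY_a)$ and $(\partial_aU_v)$ are linear combinations of one another, with coefficients homogeneous of degree $w_a-w_b$. Integration by parts in $v$ gives
\begin{equation}\label{eq:parts}
\begin{aligned}
Y_a\Op(f)&=\Op\Big(Y_af-\sum_b\partial_b\big((B^{-1})_{ab}f\big)\Big),\\
\Op(f)Y_a&=-\Op\Big(\sum_b\partial_b\big((AB^{-1})_{ab}f\big)\Big).
\end{aligned}
\end{equation}
Multiplying $\Op(f)$ on either side by a function on $M$ multiplies $f$ by a homogeneous function of degree $0$. So the three spaces are bimodules. They lie in $\cP$ because $U_v$ is locally bounded on $L^2$, uniformly on $\cD$.

Let $a$ have type $i$. Both $\Op(f)Y_a$ and $\Op(\partial_af)$ have the form
\[\sum_b\int fc_bY_bU_v\,dv=\sum_b\Big(Y_b\Op(fc_b)-\Op\big(Y_b(fc_b)\big)\Big),\]
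with $c_b$ homogeneous of degree $w_a-w_b$. Either $b$ has type $i$, or $c_b$ is divisible by $t_i$. In both cases the term lies in $\cJ_i\cO$. Using the list $(U_vY_b)$ instead shows that $Y_a\Op(f)$ and $\Op(\partial_af)$ lie in $\cO\cJ_i$. Hence
\begin{equation}\label{eq:cancel}
\Op(\partial_af)\in\cJ_i\cO=\cO\cJ_i.
\end{equation}
If $f=cg$ with $g\in\cS_0$, the same computation stays within $\cW_0$. Now write $g=\sum\partial_ag_a$, with $a$ of type $i$ and $g_a\in\cS_0$. Then
\[\Op(cg)=\sum\Op(\partial_a(cg_a))-\sum\Op((\partial_ac)g_a).\]
The first sum lies in $\cJ_i\cW_0\cap\cW_0\cJ_i$. In the second, the degree of the coefficient has increased by $w_a$. After finitely many repetitions the coefficient is divisible by $t_i$. This proves the claim for $\cW_0$. For the families $h(t)R$, divide $h$ by $t_i$.

\ref{LP:res}. By \eqref{eq:telescope}, $\int_{[\epsilon,1]^\nu}\Op_t(\varphi)\dx t$ is the alternating sum of $\Op_t(\vartheta)$ over the vertices of the cube. As $\epsilon\to0$, the vertex $\epsilon\one$ gives the identity. The others converge to a smoothing operator $-R$, by \eqref{eq:smoothing}. Take $\Delta=\Op(\varphi)+h(t)R$, where $\int h\dx t=1$. Since $\cW=\cJ^N\cW=\cW\cJ^N$, both $\Delta_tw$ and $\Delta_t^*w$ are $O(t^{N\one})$ in $C^\infty$ for smooth $w$ and every $N$. So the integral converges in $C^\infty$ on smooth functions, and weakly on distributions.

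\ref{LP:dom}. Write $E_tu=\int E_t\Delta_\tau u\dx\tau$ and apply Lemma~\ref{lem:orth} with $\mathcal M=\cW$ and $N'=N$. The set $\mathsf F_N$ consists of $\Delta$ and the resulting families $F^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Sob}]
For $E\in\cW$ and integers $L,N\ge0$ we have
\begin{equation}\label{eq:crude}
\norm{E_tu}\le Ct_1^{-n_0L}\norm u_{H^{-L}_\cl},\qquad\norm{E_tu}\le Ct^{N\one}\norm u_{H^{\nu N}_\cl}.
\end{equation}
The first holds because $t_1^{n_0}X\in\cR$ for every field $X$, and the second because $E\in\cP\cJ^N$. So each compactly supported distribution lies in some $\cH^s$, and $C_c^\infty$ embeds continuously in all of them.

Let $w$ be smooth. Apply Lemma~\ref{lem:orth} to $\Delta_t^*\Delta_\tau$, with $\mathcal N=\cW^*$ and $\mathcal M=\cW$, in the identity $\br{w,u}=\iint\br{\Delta_tw,\Delta_\tau u}\dx t\dx\tau$. This gives
\[|\br{w,u}|\le C\norm w_{-s}\norm u_s.\]
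Hence $\cH^s$ embeds in some $H^{-L}_\cl$, and completeness follows from Fatou's lemma. For $F\in\cW$, the same lemma gives $\norm{F_tF_\tau^*}\le C\br{t/\tau}^{-1}$ locally. Schur's test yields $\norm u_0\le C\norm u$, and the inequality above gives the converse. Finally, $X_a$ has order $w_a$ because $\cW Y_a\subseteq\cW$. So every derivative of an element of $\bigcap_s\cH^s_\loc$ is locally in $L^2$.
\end{proof}

\subsection{Commutators with classical operators}

\begin{lem}\label{lem:comm}
Let $\chi\in\Psi^0_\cl$.
\begin{enumerate}
\item\label{C:norm} If $E\in\cO$ and $m_t$ is the function $E_t1$, then $[E_t,\chi]=[m_t,\chi]+O(|t|)$ locally in operator norm.
\item\label{C:reg} If $H\in\cJ^{2N+3}\cO$, then $|t|^{-1}[H,\chi]\in\cJ^N\cP\cJ^N$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{C:norm}. The statement is local, so we may cut off the fields $X_a$ outside a large compact set. Then $U_v$ is globally defined, and for $E=\Op(f)$,
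\[[E_t,\chi]=\int f\,[U_v,\chi]\,dv+\int[f,\chi](U_v-1)\,dv+[m_t,\chi].\]
We have $[U_v,\chi]=\int_0^1U_{sv}[Y_v,\chi]U_{(1-s)v}\,ds$ and $U_v-1=Y_v\int_0^1U_{sv}\,ds$. The operators $[X_a,\chi]$ and $[f,\chi]X_a$ are classical of order $0$. So both integrals are $O(|t|)$.

\ref{C:reg}. Since $[Y_a,\chi]\in t^{w_a}\Psi^0_\cl$, we have $\cR\Psi^0_\cl=\Psi^0_\cl\cR$ and $\cJ_i\Psi^0_\cl=\Psi^0_\cl\cJ_i$. Thus $\cP$ is a $\Psi^0_\cl$-bimodule, and
\[[\cR,\chi]\subseteq\sum_it_i\cR\Psi^0_\cl,\qquad[\cJ^{N+1},\chi]\subseteq\sum_it_i\cJ^N\Psi^0_\cl.\]
If $E\in\cJ\cO=\cO\cJ$, then $E_t1=O(|t|)$, so $[E_t,\chi]=O(|t|)$ by \ref{C:norm}. Applying this to $rEr'$ with $r,r'\in\cR$ and using the Leibniz rule, we get $|t|^{-1}[E,\chi]\in\cP$. Finally $H\in\cJ^{N+1}(\cJ\cO)\cJ^{N+1}$, and the Leibniz rule gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
\ref{O:ord}. Orders add under composition, by \eqref{eq:order} and \eqref{eq:slow}. So it suffices to treat generators. For all of them except $Q=Q_{f,\mu}$, the order follows directly from \eqref{eq:dom}. For instance, $E\chi\in\cP\cJ^N$. A smoothing operator $R$ has every order, because $t^sE_tR\in\cP\cJ^N$ for all $s$.

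Modulo a smoothing operator, we may assume that $f$ is an amplitude. By \eqref{eq:cancel},
\[t_i\partial_{t_i}\Op_t(f)=\Op_t\Big(t_i\partial_{t_i}f-\sum_{a\text{ of type }i}|w_a|\,\partial_a(v_af)\Big)\in\cJ_i\cO.\]
Integrate by parts in $t_i$ in the definition of $Q$. The boundary term at $0$ vanishes, and the one at $1$ is smoothing by \eqref{eq:smoothing}. What remains is a sum of operators $DQ_{f',\mu-l}$ with $t^lD\in\cJ_i$, so the step can be repeated. Hence, for every $N'$,
\[Q=\int_T\tau^{-\mu}H_\tau\dx\tau+\text{smoothing},\qquad H\in\cJ^{2N'+3}\cO\subseteq\cJ^{N'}\cP\cJ^{N'}.\]
For $E\in\cW$ and $N'\ge N$, Lemma~\ref{lem:orth} together with \eqref{eq:dom} and \eqref{eq:slow} gives
\[\norm{E_tH_\tau u}\le C\br{t/\tau}^{N-N'}\bar a_N(u;t).\]
Integrating, with $N'$ large, shows that $Q$ has order $\Re\mu$.

We turn to commutators. If $P$ is a generator, then
\begin{equation}\label{eq:gain}
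\norm{E_t[P,\chi]u}\le C|t|\,t^{-m}\,\bar a_N(u;t).
\end{equation}
For $Q$, repeat the last estimate using Lemma~\ref{lem:comm}.\ref{C:reg}. For $X_a$, use $[X_a,\chi]\in\Psi^0_\cl$ and $t^{w_a}\le|t|$. For $\chi'\in\Psi^0_\cl$, use $\cW=\cW\cJ_1$ and the fact that $X_a[\chi',\chi]$ is classical of order $0$.

It remains to trade $|t|$ for $t^{\epsilon_0\one}$. A letter of type $i$ is $t_it_j^{-n_0}$ times an element of $\cR$. Since $\cW=\cJ_i\cW$, there are finitely many $E'\in\cW$ such that
\[\norm{E_tu}\le\min(1,t_it_j^{-n_0})\sum\norm{E'_tu}\qquad\text{for all }i,j.\]
Choose $t_i$ minimal and $t_j$ maximal. Then $|t|\min(1,t_it_j^{-n_0})\le\nu t_i^{1/n_0}\le\nu t^{\epsilon_0\one}$. Applying \eqref{eq:gain} to the $E'$ finishes the proof.

\ref{O:WF}. The part of $Q$ with $|t|\ge\delta$ is smoothing. The kernel of the remaining part is supported within $O(\delta)$ of the diagonal. In a chart, its Fourier transform at $(\zeta,\zeta')$ is an absolutely convergent integral over $(v,t)$ of oscillatory integrals in $x$ with phase $\zeta\cdot x+\zeta'\cdot\Phi_{x,t}(v)$. The $x$-gradient of this phase is $\zeta+\zeta'+O(\delta|\zeta'|)$. Integrate by parts in $x$ and let $\delta\to0$. We find that the wave-front set of the kernel is conormal to the diagonal. The same then holds for every element of $\Psi^k(M)$. Both claims follow from \cite[Theorem~8.2.13]{Hor}.
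\end{proof}

\subsection{The Helffer--Nourrigat cone}

\begin{lem}\label{lem:hom}
\begin{enumerate}
\item\label{H:exact} Let $f,g$ be amplitudes with compact support in $v$. Locally on $M$ and for small $t$, one has $\Op_t(f)\Op_t(g)=\Op_t(h)$ and $\Op_t(f)^*=\Op_t(h')$. Here $h,h'$ are amplitudes of the same kind, with $h_x=f_x*g_x$ and $h'_x=f_x^*$.
\item\label{H:asym} Let $f,g\in L^1(G)$ and $\chi\in\Psi^0_\cl$. As $t\to0$, locally in operator norm, $\limsup\norm{\Op_t(f)}\le\norm f_{L^1}$, and the operators
\[\Op_t(f)\Op_t(g)-\Op_t(f*g),\qquad\Op_t(f)^*-\Op_t(f^*),\qquad[\Op_t(f),\chi]\]
tend to $0$.
\item\label{H:freeze} If $f$ is an amplitude, $(w_n)$ concentrates at $x$ and $t_n\to0$, then $(\Op_{t_n}(f)-\Op_{t_n}(f_x))w_n\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:lift}, the field $\sum_b(AB^{-1})_{ab}\partial_b$ on $\g$ is $\Phi_{x,t}$-related to $Y_a$. At $t=0$ it is the left-invariant field $Z_a$. Flowing along linear combinations of these fields gives
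\begin{equation}\label{eq:compose}
U_vU_{v'}u(x)=u\big(\Phi_{x,t}(\mathsf m(v,v',x,t))\big),\qquad\mathsf m(v,v',x,0)=v\cdot v'.
\end{equation}
The map $\mathsf m$ is smooth for $(v,v',x)$ in a compact set and $t$ small, and it is a diffeomorphism in $v$. Changing variables from $v$ to $\mathsf m$ gives $h$. The substitution $(v,x)\mapsto(-v,\Phi_{x,t}(v))$ gives $h'$.

The Jacobians of the flows tend to $1$ as $t\to0$, which gives the norm bound in \ref{H:asym}. By density, the rest of \ref{H:asym} follows from \ref{H:exact} and Lemma~\ref{lem:comm}.\ref{C:norm}. Part \ref{H:freeze} follows by dominated convergence in $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The set $\HN_z$ is closed by a diagonal argument. It is dilation-invariant, since $t_n$ may be replaced by $\lambda t_n$. Transport $(\xi_n,x_n)$ by the flow of $X_{\alpha_{t_n}v}$, which tends to the identity in $C^1$. By \eqref{eq:lift}, the associated linear form is multiplied by a matrix tending to that of $e^{\ad v}$. So $\HN_z$ is invariant under the co-adjoint action, and $\Sigma_z$ is closed by Theorem~\ref{thm:Kir}.

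\emph{Tangent cones.} Let $x_n\to x$ and $t_n\to0$. The map $\natural_n:v\mapsto X_{\alpha_{t_n}v}(x_n)$ is onto $T_{x_n}M$. Along a subsequence, its kernel $L_n$ converges to a subspace $L\subseteq\g$, which we call a tangent cone. The bracket of two fields vanishing at $x_n$ vanishes there, so $L$ is a subalgebra by \eqref{eq:bracket}. Since $L_n^\perp=\natural_n^*T^*_{x_n}M$, the set $\HN_x$ is the union of the spaces $L^\perp$. Let $\lambda_L$ be the representation on $L^2(G/L)$. By Theorem~\ref{thm:Kir},
\[\norm f_{\Sigma_x}=\sup_L\norm{\lambda_L(f)}.\]

\emph{Step 1: $|f|_x\le\norm f_{\Sigma_x}$.} By Theorem~\ref{thm:reg}, it suffices to show that $\norm f_{\Sigma_x}=0$ implies $|f|_x=0$. Let $\mu_{y,t}(f)$ be the measure $u\mapsto\Op_t(f)u(y)$. Its total variation is at most $\norm f_{L^1}$, and by Cauchy--Schwarz,
\[|\Op_t(f)u(y)|^2\le\norm{\mu_{y,t}(f)}\cdot\Op_t(|f|)(|u|^2)(y).\]
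So it is enough to prove that $\norm{\mu_{x_n,t_n}(f)}\to0$ whenever $x_n\to x$, $t_n\to0$ and $L_n\to L$.

Let $Z\in L$ and $g\in C_c^\infty(G)$, and choose $Z_n\in L_n$ tending to $Z$. At scale $t_n$, the function $Y_{Z_n}\Op_{t_n}(g)u$ vanishes at $x_n$ for every $u$. By \eqref{eq:parts}, the amplitude of $Y_{Z_n}\Op_{t_n}(g)$ at $(x_n,t_n)$ tends to $Z*g$ in $L^1$. Hence $\norm{\mu_{x_n,t_n}(Z*g)}\to0$.

It remains to see that $f$ lies in the closed span of the functions $Z*g$. Since $\lambda_L(f^*)=0$, the push-forward of $f^*$ to $G/L$ vanishes. So does the push-forward of $f$ to $L\backslash G$. A bounded function which annihilates all the $Z*g$ is left $L$-invariant, and therefore annihilates $f$. The Hahn--Banach theorem concludes this step.

\emph{Step 2: $\norm{\lambda_L(f)}\le|f|_x$.} We first recall the period bounding argument, cf.\ \cite{Yor}. Let a field $Y$ have Lipschitz constant $\ell<\log2$ in a chart. By Gronwall's lemma, its time one flow moves $y$ to a point $y'$ with
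\[|y'-y-Y(y)|\le(e^\ell-1)|Y(y)|.\]
Thus $y'=y$ if and only if $Y(y)=0$. Consequently, inside any fixed ball of $\g$ and for large $n$, the fibre $\Phi_{x_n,t_n}^{-1}(x_n)$ equals $L_n$.

Fix a Euclidean structure on $\g$. Let $J_n$ be the Jacobian of $\natural_n$ on the orthogonal complement of $L_n$. By \eqref{eq:lift}, the differential of $\Phi_{x_n,t_n}$ at $v\in L_n$ is $\natural_n\circ C_n(v)$, where $C_n(v)\to(1-e^{-\ad v})/\ad v$ locally uniformly. For $v\in L$, this limit is unipotent and preserves $L$, so it has determinant $1$ on $\g/L$. Let $h$ be an amplitude with compact support in $v$. The coarea formula now shows that the kernel of $\Op_{t_n}(h)$ satisfies
\[J_n\,\Op_{t_n}(h)(x_n,x_n)\to\int_Lh_x.\]

For $g\in C_c^\infty(G)$, put $w_n=J_n^{1/2}\Op_{t_n}(g)\delta_{x_n}$ and $g_L(v)=\int_Lg(vl)\,dl$. The supports of the $w_n$ shrink to $x$. By Lemma~\ref{lem:hom}.\ref{H:exact}, for $f\in C_c^\infty(G)$,
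\[\norm{w_n}^2\to\int_Lg^**g=\norm{g_L}^2_{L^2(G/L)},\qquad\norm{\Op_{t_n}(f)w_n}\to\norm{\lambda_L(f)g_L}.\]
The functions $g_L$ are dense in $L^2(G/L)$. This proves the theorem for $z=x$.

\emph{Step 3: a classical parameter.} Let $p=(\xi,x)$ and $f\in C_c^\infty(G)$. We work in a chart of $\R^d$ around $x$, with Lebesgue measure, and extend the $X_a$ to compactly supported fields. Add one more parameter $\tau$, for which all vector fields have weight $1$. The new structure is weakly commutative, and we may use the group $G\times\R^d$ for it, with $\R^d$ acting by translations. For $\zeta\ne0$, the pair $(\eta,\zeta)$ lies in its cone at $x$ if and only if $\eta\in\HN_{(\zeta,x)}$. Indeed, in the definition of $\HN_{(\zeta,x)}$ we may assume $|\xi_n|\to\infty$ and take $\tau_n=|\zeta|/|\xi_n|$.

Let $b\in C_c^\infty(\R^d\backslash0)$, and write $b(\zeta)=\int\check b(h)e^{ih\cdot\zeta}dh$. By \eqref{eq:compose} for the new structure, $\Op_{(t,\tau)}(f\otimes\check b)-\Op_t(f)b(\tau D)$ tends to $0$ locally in norm as $(t,\tau)\to0$. Steps 1 and 2 therefore give
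\begin{equation}\label{eq:ext}
\limsup\norm{\Op_t(f)b(\tau D)\kappa}=\sup\big\{|b(\zeta)|\,\norm{\pi_\eta(f)}:\zeta\ne0,\ \eta\in\HN_{(\zeta,x)}\big\}.
\end{equation}
On the left, $(t,\tau)\to0$ and the support of the cut-off $0\le\kappa\le1$ shrinks to $x$.

\emph{Step 4: $\norm f_{\Sigma_p}\le|f|_p$.} Choose $0\le b_n\le1$ with $b_n(\xi)=1$ and supports shrinking to $\xi$. By \eqref{eq:ext}, there are $t_n,\tau_n\to0$ and unit vectors $v_n$, with supports shrinking to $x$, such that $w_n=b_n(\tau_nD)v_n$ satisfies
\[\norm{\Op_{t_n}(f)w_n}\ge\norm f_{\Sigma_p}-1/n.\]
We may take $\tau_n$ so small that the mass of $w_n$ outside each neighbourhood of $x$ tends to $0$. The frequencies of $w_n$ tend to infinity in the direction of $\xi$. After multiplication by a fixed cut-off, $(w_n)$ therefore concentrates at $p$.

\emph{Step 5: $|f|_p\le\norm f_{\Sigma_p}$.} Choose a real radial $\beta\in C_c^\infty(\R^d\backslash0)$ with $\int_0^\infty\beta(\tau\zeta)^2d\tau/\tau=1$. Put $Su=(\beta(\tau D)u)_{0<\tau<1}$. This is a pseudo-differential operator of order $0$ whose symbol takes values in $L^2(d\tau/\tau)$. Its commutators with the $X_a$ are bounded, so $[S,\Op_t(f)]=O(|t|)$ as in Lemma~\ref{lem:comm}. Moreover $\norm S\le1$, and $S^*S-1$ is smoothing.

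Let $(w_n)$ concentrate at $p$, with $\norm{w_n}\le1$. Let $0\le b\le1$ equal $1$ near $I=\R_+\xi\cap\supp\beta$. Let $\kappa=1$ near $x$, and let $\epsilon>0$. Concentration gives $Sw_n=1_{\tau<\epsilon}\,b(\tau D)\kappa Sw_n+o(1)$. Hence
\[\norm{\Op_{t_n}(f)w_n}=\norm{\Op_{t_n}(f)Sw_n}+o(1)\le\sup_{\tau<\epsilon}\norm{\Op_{t_n}(f)b(\tau D)\kappa}+o(1).\]
So $|f|_p$ is at most the right side of \eqref{eq:ext}.

Let $0<c<|f|_p$. Take such functions $b_j$ with supports decreasing to $I$ and with $b_1=1$ on $\supp b_2$. For $j\ge2$, the sets
\[\{\pi_{(\eta,\zeta)}:\zeta\in\supp b_j,\ \eta\in\HN_{(\zeta,x)},\ \norm{\pi_\eta(f)}\ge c\}\]
are non-empty and decreasing. They are relatively closed in $\{\pi:\norm{\pi(f\otimes\check b_1)}\ge c\}$, which is quasi-compact by Theorem~\ref{thm:Dix}. So they have a common point, and $\norm f_{\Sigma_p}\ge c$.
\end{proof}

\subsection{The principal symbol}

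\begin{proof}[Proof of Proposition \ref{prop:symbol}]
Call a family $R_t$ of smoothing operators \emph{negligible} if it has two properties:
\begin{itemize}
\item $\norm{R_tu}\le C_{N'}\bar a_{N'}(u;t)$ for every $N'$;
\item $R_{t_n}w_n\to0$ whenever $(w_n)$ concentrates at $p$.
\end{itemize}
We claim that $R_{t_n}u_n\to0$ for such a family. Indeed,
\[R_{t_n}u_n=\int_{\tau t_n\in T}R_{t_n}\Delta_{\tau t_n}u_n\dx\tau.\]
For fixed $\tau$ and large $n$, $\Delta_{\tau t_n}u_n=\Op_{t_n}(\alpha_\tau\varphi)u_n$. This sequence concentrates at $p$, so the integrand tends to $0$. By Lemma~\ref{lem:orth} and \eqref{eq:dom}, $a_{N'}(\Delta_\sigma u;\sigma')\le C\br{\sigma/\sigma'}^{-N'-1}\bar a_N(u;\sigma)$. With \eqref{eq:slow}, it follows that the integrand has norm at most $C\br\tau^{N-N'}\bar a_N(u_n;t_n)$. The claim follows by dominated convergence.

\ref{S:freeze}. Both families are negligible, by \eqref{eq:dom} and Lemma~\ref{lem:hom}.

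\ref{S:P}. By \eqref{eq:order} and \eqref{eq:slow}, $\bar a_{N'}(t_n^kPu_n;t_n)$ is bounded for large $N'$. So the limit formula implies that $(t_n^kPu_n,t_n)$ is a blow-up. The statement is therefore stable under products, and we may assume that $P$ is a generator.

It suffices to show that $\Op_t(g)t^kP-\Op_t(g*K)$ is negligible. The first property holds by Proposition~\ref{prop:order}. The second is immediate for $\chi$, for $1$ and for smoothing operators. For $X_a$ it follows from \eqref{eq:parts} and Lemma~\ref{lem:hom}.\ref{H:freeze}. For $Q_{f,\mu}$, write
\[\Op_t(g)\,t^\mu Q_{f,\mu}=\int_{\tau t\in T}\Op_t(g)\Op_{\tau t}(f)\,\tau^{-\mu}\dx\tau.\]
By Lemma~\ref{lem:orth}, the integrand has norm at most $C_N\tau^{-\Re\mu}\prod\min(1,\tau_i^{-N})$, which is integrable for large $N$. For fixed $\tau$, Lemma~\ref{lem:hom} gives
\[\Op_{t_n}(g)\Op_{\tau t_n}(f)w_n-\Op_{t_n}(g*\alpha_\tau f_x)w_n\to0.\]
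Dominated convergence finishes the proof.

\ref{S:well}. Let $K$ and $K'$ be two models of $P$. A sequence concentrating at $p$ is a blow-up for any scales $t_n\to0$. So \ref{S:P} gives $|g*K-g*K'|_p=0$. By Theorem~\ref{thm:cone}, $\pi(g)(\pi(K)-\pi(K'))=0$ for all $g\in\cS_0$. Now use Proposition~\ref{prop:group}.\ref{G:smooth}.
\end{proof}

\section{Maximal hypoellipticity and the main theorem}\label{sec:main}

Let $P\in\cA^k$ and $m=\Re k$. Define $\Gamma$ as in Theorem~\ref{thm:A}, using the operators $\pi(K)$, where $K$ is a model of $P$ at $p$. Fix $p=(\xi,x)$ and a compact neighbourhood $\Omega$ of $x$. We consider the estimate
\begin{equation}\label{eq:main}
\norm u_{s+m}\le C\Big(\norm{Pu}_s+\sum_{i\le j}\norm{\chi_iu}_{s+m}+\norm u_{s_0}\Big),\qquad\supp u\subseteq\Omega,
\end{equation}
where $\chi_1,\dots,\chi_j\in\Psi^0_\cl$.

\begin{theorem}\label{thm:est}
\begin{enumerate}
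\item\label{E:suff} Let $p\in\Gamma$ and $s,s_0\in\R^\nu$. There are $\chi_i$ with $p\notin\WF'(\chi_i)$ such that \eqref{eq:main} holds for all distributions $u$ supported in $\Omega$. In particular, the left side is finite whenever the right side is.
\item\label{E:nec} Suppose that \eqref{eq:main} holds for smooth $u$, for one $s$, with $s_0=s+m-\one$ and with $\chi_i(p)=0$ for all $i$. Then $p\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:reg}
One has $H^s_\loc(M)=\cH^s_\loc$, and $H^s(\pi)=\cH^s(\pi)$ with the same topology. For all $s$ and $w$,
\[\WF_s(Pw)\subseteq\WF_{s+m}(w),\]
and the two sets agree in $\Gamma$. Moreover $\WF(w)$ is the closure of $\bigcup_s\WF_s(w)$.
\end{cor}

\section{Proofs of the results in Section \ref{sec:main} and of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:est}.\ref{E:suff}]
Choose a sequence $\chi_i\in\Psi^0_\cl$ with $p\notin\WF'(\chi_i)$ whose elliptic sets cover the complement of the ray through $p$. Fix $N$. We claim that there is $j$ such that, for all $u$ supported in $\Omega$ and all $|t|\le1/j$,
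\begin{equation}\label{eq:single}
a_N(u;t)\le j\Big(t^m\bar a_N(Pu;t)+\sum_{i\le j}\bar a_N(\chi_iu;t)\Big)+2^{-\nu-1}\bar a_N(u;t).
\end{equation}
If not, there are $u_n$ and $t_n\to0$ such that, for every $i$,
\[a_N(u_n;t_n)=1,\quad\bar a_N(u_n;t_n)\le2^{\nu+1},\quad t_n^m\bar a_N(Pu_n;t_n)\to0,\quad\bar a_N(\chi_iu_n;t_n)\to0.\]

We check that $(u_n,t_n)$ is a blow-up at $p$. Let $g\in\cS_0$ and $w_n=\Op_{t_n}(g)u_n$. This sequence is bounded by \eqref{eq:dom}. Since $\cW=\cJ_1\cW$, it is a sum of letters applied to bounded sequences, so it tends weakly to $0$. By Lemma~\ref{lem:comm}.\ref{C:reg} and \eqref{eq:dom},
\[\norm{\chi_iw_n}\le C\bar a_N(\chi_iu_n;t_n)+C|t_n|\,\bar a_N(u_n;t_n)\to0.\]
Let $\chi\in\Psi^0_\cl$ and $\epsilon>0$. Over a compact set, $\chi-\chi(p)$ is a finite sum $\sum\chi_i'\chi_i$ with $\chi_i'\in\Psi^0_\cl$, plus an operator of norm at most $\epsilon$, plus a compact operator. Hence $(w_n)$ concentrates at $p$.

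The continuous seminorms $g\mapsto\norm{\Op_{t_n}(g)u_n}$ on $\cS_0$ are pointwise bounded. So a subsequence converges to a continuous Hilbertian seminorm $q$. By Proposition~\ref{prop:symbol} and Theorem~\ref{thm:cone},
\begin{align*}
q(f*g)&=\lim\norm{\Op_{t_n}(f)\Op_{t_n}(g)u_n}\le\norm f_{\Sigma_p}\,q(g),\\
q(g*K)&=\lim\norm{\Op_{t_n}(g)\,t_n^kPu_n}=0,\\
\textstyle\sum_{F\in\mathsf F_N}q(F_x)^2&=\lim a_N(u_n;t_n)^2=1.
\end{align*}
Thus $q$ is a non-zero $\Sigma_p$-seminorm which solves $K$. This contradicts Theorem~\ref{thm:Liouville}.\ref{L:null} and proves \eqref{eq:single}.

Now let $u\in\cH^{s_0}$. By Proposition~\ref{prop:Sob} and \eqref{eq:crude}, we can choose $N\ge|s|+|m|+1$, independently of $u$, such that $a_N(u;t)=O(\br t^{N-1})$. For $|t|>1/j$, the identity $\cW=\cW\cJ^{N'}$ and \eqref{eq:smoothing} give $a_N(u;t)\le C_{N'}t^{N'\one}\norm u_{s_0}$ for every $N'$. Adding this term to the right side makes \eqref{eq:single} valid on all of $T$. Lemma~\ref{lem:absorb}, with weight $t^{-s-m}$, gives \eqref{eq:main}.
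\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}.\ref{E:nec}]
Let $(w_n)$ and $t_n$ define a limit representation $\rho$ at $p$, with cyclic vector $w$. Let $g\in\cS_0$, and let $\kappa$ be a cut-off supported in $\Omega$ and equal to $1$ near $x$. Put $u_n=\kappa\,\Op_{t_n}(g)w_n$. Then $(u_n,\tau t_n)$ is a blow-up at $p$ for each fixed $\tau$.

By Lemma~\ref{lem:orth}, $\bar a_{N'}(u_n;\tau t_n)\le C_{N'}\br\tau^{-N'}$ for all $N'$. By \eqref{eq:order}, the quantities $a_N(t_n^kPu_n;\tau t_n)$ and $a_N(\chi_iu_n;\tau t_n)$ also decrease rapidly in $\br\tau$, uniformly in $n$.

Apply \eqref{eq:main} to $u_n$, multiply by $t_n^{s+m}$, and substitute $t=\tau t_n$ in the integrals. We pass to the limit using Proposition~\ref{prop:symbol} and dominated convergence. The terms with $\chi_i$ vanish because $\chi_i(p)=0$, and the last term is $O(t_n^{\one})$. With $\zeta=\rho(g)w$, we obtain
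\begin{equation}\label{eq:limit}
\sum_{F\in\mathsf F_N}\int\tau^{-2(s+m)}\norm{\rho(\alpha_\tau F_x)\zeta}^2\dx\tau\le C^2\sum_{F\in\mathsf F_N}\int\tau^{-2s}\norm{\rho((\alpha_\tau F_x)*K)\zeta}^2\dx\tau.
\end{equation}

By Proposition~\ref{prop:group}, the right side minus the left side equals $\br{w,\rho(\gamma)w}$, for a self-adjoint $\gamma\in L^1(G)$ which depends on $g$ but not on $\rho$ or $w$. We may replace $w_n$ by $\Op_{t_n}(f)w_n$, so $\rho(\gamma)\ge0$ for every limit representation at $p$. By Theorem~\ref{thm:cone}, the direct sum of these representations weakly contains each $\pi\in\Sigma_p$. Hence $\pi(\gamma)\ge0$. In other words, \eqref{eq:limit} holds with $\pi$ in place of $\rho$, for every vector $\zeta$ in the range of some $\pi(g)$ with $g\in\cS_0$.

Let $\pi$ be non-singular. By Proposition~\ref{prop:group}.\ref{G:smooth}, such vectors are dense in $C^\infty(\pi)$, and both sides of \eqref{eq:limit} are continuous on $C^\infty(\pi)$. So \eqref{eq:limit} holds for all smooth $\zeta$. If $\pi(K)\zeta=0$, the right side vanishes. The term $F=\Delta$ on the left then gives $\pi(\alpha_\tau\varphi)\zeta=0$ for all $\tau$, so $\zeta=0$.
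\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
For the moment, define $\WF_s$ using $\cH^s_\loc$. These spaces contain $C^\infty$ and are stable under $\Psi^0_\cl$. By the classical calculus, the following are therefore equivalent:
\begin{itemize}
\item $p\notin\WF_s(w)$;
\item $\psi w\in\cH^s_\loc$ for some $\psi\in\Psi^0_\cl$ which is elliptic at $p$.
\end{itemize}
A microlocal partition of unity shows that $\psi w\in\cH^s_\loc$ whenever $\WF'(\psi)$ does not meet $\WF_s(w)$. Since $\bigcap_s\cH^s_\loc=C^\infty$, the formula for $\WF(w)$ follows. The inclusion $\WF_s(Pw)\subseteq\WF_{s+m}(w)$ follows from Proposition~\ref{prop:order}.

Let $p\in\Gamma$ with $p\notin\WF_s(Pw)$. Suppose first that $p\notin\WF_{s_0}(w)$, where $s_0=s+m-\epsilon_0\one$. Take the $\chi_i$ given by Theorem~\ref{thm:est}.\ref{E:suff}. Choose $\psi$ elliptic at $p$, with kernel supported in $\Omega\times\Omega$ and with $\WF'(\psi)$ in a small conic neighbourhood of $p$. Then $\psi w\in\cH^{s_0}$, $\psi Pw\in\cH^s$, and each $\chi_i\psi w$ is smooth.

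Write $w=w'+w''$, where $w'\in\cH^{s_0}_\loc$ and $\WF(w'')$ does not meet $\WF'(\psi)$. By Proposition~\ref{prop:order}, $[P,\psi]w'\in\cH^s$ and $[P,\psi]w''$ is smooth. Hence $P\psi w\in\cH^s$. By \eqref{eq:main}, $\psi w\in\cH^{s+m}$, so $p\notin\WF_{s+m}(w)$. In general, $p\notin\WF_{s+m-n\epsilon_0\one}(w)$ for some $n$, and we apply this argument $n$ times.

It remains to identify the spaces. In the formula for $\Lambda_s$, replace $Z_a$ by $X_a$ and $K_{f_W,s-l_W}$ by $\int_T\Op_t(f_W)t^{l_W-s}\dx t$. This gives an operator $\tilde\Lambda_s\in\Psi^s(M)$ whose model at every point is $\Lambda_s$. Its symbols are injective, by Proposition~\ref{prop:group}.\ref{G:ell}. If $w\in H^s_\loc(M)$, then $\tilde\Lambda_sw\in L^2_\loc$, so $w\in\cH^s_\loc$ by what we have just proved. The converse holds because the elements of $\Psi^s_c(M)$ have order $s$. In the same way, the boundedness of model operators and Theorem~\ref{thm:Liouville}.\ref{L:inv} for $\Lambda_s$ show that $H^s(\pi)=\cH^s(\pi)$ as topological vector spaces.
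\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The symbol is well-defined by Propositions~\ref{prop:group}.\ref{G:model} and~\ref{prop:symbol}.\ref{S:well}. Part \ref{A:inv} is Theorem~\ref{thm:Liouville}.\ref{L:inv} with $\Sigma=\Sigma_p$.

\emph{Part \ref{A:open}.} Let $p\in\Gamma$. The symbols of the operators $\chi_i$ in Theorem~\ref{thm:est}.\ref{E:suff} vanish on a conic neighbourhood of $p$. By Theorem~\ref{thm:est}.\ref{E:nec}, all points near $p$ lie in $\Gamma$. So $\Gamma$ is open. By Corollary~\ref{cor:reg}, $\WF(Pw)$ and $\WF(w)$ agree in $\Gamma$. Taking $w=\delta_x$ and using Proposition~\ref{prop:order}.\ref{O:WF}, we get $\Gamma\subseteq\WF'(P)$.

\emph{Part \ref{A:reg}.} The equality is in Corollary~\ref{cor:reg}. Suppose that it holds at a point $p$, for one $s$ and all $w$. Choose $\chi\in\Psi^0_\cl$ whose symbol vanishes exactly on the ray through $p$. Consider the Hilbert space of all $u\in\cH^{s+m-\one}$ supported in $\Omega$ such that $Pu\in\cH^s$ and $\chi u\in\cH^{s+m}$. Each of its elements has empty $\WF_{s+m}$, and so lies in $\cH^{s+m}$. The closed graph theorem gives \eqref{eq:main}. By Theorem~\ref{thm:est}.\ref{E:nec}, $p\in\Gamma$.

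\emph{Part \ref{A:par}.} Let $p\in\Gamma$. Choose $\psi\in\Psi^0_\cl$ such that $1-\psi$ is compactly supported, $\WF'(1-\psi)\subseteq\Gamma$, and $\WF'(\psi)$ avoids an open conic neighbourhood $V_p$ of $p$. Let $\kappa$ be a cut-off equal to $1$ near the support of $1-\psi$, and put
\[B=\kappa\tilde\Lambda_{-m}P,\qquad A=B^*B+\psi^*\psi\in\cA^0.\]
The symbols of $A$ are injective everywhere, and $A-1$ is compactly supported. By Corollary~\ref{cor:reg} and the closed graph theorem, $\norm u\le C(\norm{Au}+\norm u_{H^{-1}_\cl})$ for $u$ supported in any fixed compact set. So $A$ is a self-adjoint Fredholm operator on $L^2(M)$. Its kernel consists of smooth compactly supported functions.

Let $\Pi$ be the orthogonal projection onto this kernel, and let $A'=(A+\Pi)^{-1}$. Then $A'-1$ is compactly supported. By Corollary~\ref{cor:reg}, $A'$ preserves $C_c^\infty(M)$, and it is continuous there by the closed graph theorem. By transposition it extends to an inverse of $A+\Pi$ on distributions. Applying Corollary~\ref{cor:reg} to $A+\Pi$, we see that $A'$ preserves $\WF$ and every $\WF_s$. The operator $P_p=A'B^*\kappa\tilde\Lambda_{-m}$ satisfies
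\[P_pP=1-A'(\Pi+\psi^*\psi).\]
So it has all the required properties with $V_p$ in place of $\Gamma'$.

Choose a locally finite family of compactly supported $\psi_j\in\Psi^0_\cl$ such that $\WF'(\psi_j)\subseteq V_{p_j}$ for some $p_j\in\Gamma$, and such that $\WF'(1-\sum\psi_j)$ avoids $\Gamma'$. Choose a locally finite family of cut-offs $\kappa_j$ equal to $1$ near the supports of the $\psi_j$. The operators $\psi_jP_{p_j}(1-\kappa_j)$ are smoothing. Hence $P'=\sum\psi_jP_{p_j}\kappa_j$ is the required parametrix.

\emph{Part \ref{A:ineq}.} Choose $\chi_n\in\Psi^0_\cl$ with non-negative symbols, with kernels in a fixed proper set, with $\WF'(\chi_n)\subseteq\Gamma$, and with elliptic sets covering $\Gamma$. Let $P_n'$ be a parametrix for the closed cone $\WF'(\chi_n)$. Let $\kappa$ be a cut-off equal to $1$ near the support of $P''$. Then
\[\chi_nP''=S_nP+R_n,\qquad S_n=\chi_nP''P_n'\kappa,\qquad R_n=\chi_nP''(1-P_n'\kappa P).\]
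By \ref{A:par} and the closed graph theorem, $S_n$ is bounded on $L^2(M)$. The operator $R_n$ maps distributions to smooth functions, so its kernel is smooth. These kernels are supported in a fixed compact set.

Choose $c_n>0$ so small that the series $\chi=\sum c_n\chi_n$, $\sum c_nS_n$ and $R=\sum c_nR_n$ converge in $\Psi^0_\cl$, in operator norm and in $C_c^\infty(M\times M)$ respectively. Then $\chi$ is elliptic on $\Gamma$, and the inequality follows. If $\Gamma=T^*M\backslash0$, use the single operator $\chi_1=1$.

\emph{Part \ref{A:fred}.} Take $\Gamma'=T^*M\backslash0$ in \ref{A:par}. Then $P'P=1+R$ with $R$ smoothing. The operator $P':\cH^s\to\cH^{s+m}$ is bounded by the closed graph theorem, and $R$ is compact on $\cH^{s+m}$ because it factors through $C^\infty(M)$. It remains to see that $\cH^s$ and $H^s(M)$ have the same topology. The seminorms of $H^s(M)$ are continuous on $\cH^s$ by Proposition~\ref{prop:order}. Conversely, a parametrix for $\tilde\Lambda_s$ bounds $\norm u_s$ by the $L^2$ norms of $\tilde\Lambda_su$ and of finitely many smoothing operators applied to $u$. All these operators belong to $\Psi^s(M)$.
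\end{proof}

\appendix
\section{Kirillov's orbit method}\label{app}

We state the results from representation theory that were used above. Let $G$ be a connected, simply connected nilpotent Lie group. For $\eta\in\g^*$, let $\pi_\eta$ be the representation induced from the character $e^{i\eta}$ of a polarizing subgroup. It is trivial on a connected normal subgroup if and only if $\eta$ vanishes on the Lie algebra of that subgroup.

\begin{theorem}[\cite{Kir,Bro}; \cite{Lud,CGG}]\label{thm:Kir}
The map $\eta\mapsto\pi_\eta$ induces a homeomorphism from $\g^*/G$ onto $\widehat G$. For a subalgebra $L$, the set of irreducible representations weakly contained in $L^2(G/L)$ is the closure of $\{\pi_\eta:\eta\in L^\perp\}$.
\end{theorem}

\begin{theorem}[$*$-regularity, \cite{BLSV}]\label{thm:reg}
If $\Sigma\subseteq\widehat G$ is closed and $\pi\notin\Sigma$, then there is $f\in L^1(G)$ with $\norm f_\Sigma=0$ and $\pi(f)\ne0$. Consequently, if a unitary representation $\rho$ annihilates every $f\in L^1(G)$ with $\norm f_\Sigma=0$, then $\norm{\rho(f)}\le\norm f_\Sigma$ for all $f\in L^1(G)$.
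\end{theorem}

\begin{theorem}[{\cite[Chapters 3 and 8]{Dix}}]\label{thm:Dix}
For $f\in L^1(G)$ and $c>0$, the set $\{\pi\in\widehat G:\norm{\pi(f)}\ge c\}$ is quasi-compact. Every unitary representation $\rho$ on a separable Hilbert space is a direct integral of irreducible representations $\pi_y$. If $\Sigma$ is closed and $\norm{\rho(f)}\le\norm f_\Sigma$ for all $f$, then $\pi_y\in\Sigma$ for almost every $y$.
\end{theorem}

The generator of a one-parameter group in $\rho$ is the direct integral of its generators in the $\pi_y$. Hence almost every component of a smooth vector is smooth.

\end{document}
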